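\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathcal{K}}

\title{\bf The Exponent of Matching-Vector Families Over Large Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\MV(m,n)$ be the largest $t$ for which there are $u_1,\ldots,u_t,v_1,\ldots,v_t\in\Z_m^n$ with $\ip{u_i}{v_j}=0$ exactly when $i=j$. Dvir and Hu proved $\MV(m,n)=O(m^{n/2+8.47})$. We lower the constant $8.47$ to $5/4$ for every modulus. For almost all moduli, and for all prime powers, we lower it to $o(1)$, uniformly in $n$. For fixed $n$ we also reach $o(1)$ whenever $m$ has a bounded number of distinct prime factors, with arbitrary multiplicities. A construction of size $m^{n/2-o(1)}$, valid for every $m$ and every fixed $n\ge2$, shows that the exponent $n/2$ is exact in all these cases.

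It follows that Matching-Vector codes for messages of length $K$ have length at least $K^{4/3-o(1)}$, whatever their query complexity, in place of $K^{19/18}$. Over the moduli above the bound is $K^{2-o(1)}$.
\end{abstract}

\section{Introduction}

Two lists $U=(u_1,\ldots,u_t)$ and $V=(v_1,\ldots,v_t)$ of vectors in $\Z_m^n$ form a \emph{Matching-Vector family} (MV family) of size $t$ if $\ip{u_i}{v_j}\equiv0\pmod m$ holds precisely when $i=j$. Such families underlie Grolmusz's Ramsey graphs \cite{Gro00} and the locally decodable codes of \cite{Yek08,Efr09,DGY11}. We write $\MV(m,n)$ for the maximum size. As usual, $\omega=\omega(m)$ and $\Omega=\Omega(m)$ count the prime factors of $m$ without and with multiplicity, and $\tau_3(m)$ counts the pairs $(a,b)$ with $ab\mid m$.

The problem has two regimes. When $m$ is fixed and $n$ grows, Bhowmick, Dvir and Lovett \cite{BDL14} deduced $\MV(m,n)\le2^{O_m(n/\log n)}$ from the polynomial Freiman--Ruzsa conjecture, which is now a theorem \cite{GGMT24}. This regime has seen further recent progress, for example \cite{AO26,Sar26} on families with three inner-product values. We do not add to it.

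We study the regime in which $m$ is large. For prime $m$ one has $\MV(m,n)=O(m^{n/2})$ \cite{DGY11}. Products of two primes were considered in \cite{CLWZ13}. For general $m$, the bound $m^{n/2+O(\log m)}$ of \cite{BDL14} was improved by Dvir and Hu \cite{DH13} to $100m^{n/2+8.47}$, and to $m^{n/2+4+o(1)}$ for squarefree $m$. The construction of \cite{YGK12} has size about $(m/n)^{n/2-1}$. For $n=3$, Pohoata \cite{Poh26} recently reached $m^{3/2-\epsilon}$ for a positive proportion of the primes $m$, building on \cite{HPVZ26}.

\begin{table}[htb]
\centering
\begin{tabular}{|l|l|l|}
\hline
$m$ & Dvir and Hu \cite{DH13} & this paper\\
\hline
arbitrary & $O(m^{n/2+8.47})$ & $O(m^{n/2+5/4})$\\
squarefree & $m^{n/2+4+o(1)}$ & $m^{n/2+1+o(1)}$\\
almost all $m$ & $O(m^{n/2+8.47})$ & $m^{n/2+o(1)}$\\
prime power $p^k$ & $O(m^{n/2+8.47})$ & $O(k^2m^{n/2})$\\
$\omega(m)$ and $n$ bounded & $O(m^{n/2+8.47})$ & $m^{n/2+o(1)}$\\
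\hline
\end{tabular}
\caption{Upper bounds on $\MV(m,n)$ for large $m$}
\end{table}

{\bf Our results} begin with two bounds that hold for all parameters.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $m,n\ge2$,
\[
\MV(m,n)\le C\,m^{n/2+5/4}
\qquad\text{and}\qquad
\MV(m,n)\le\tau_3(m)\Big(\frac{m}{\varphi(m)}\Big)^4\omega^{\Omega}\,m^{n/2}.
\]
\end{thm}

The second bound is $m^{n/2+o(1)}\omega^\Omega$. For $m=p^k$ it is at most $8(k+1)(k+2)m^{n/2}$. For squarefree $m$ it is at most $m^{n/2+1+o(1)}$, because $\omega^\omega\le e^\omega\omega!\le e^\omega m$. Almost all $m$ have $\Omega\le2\log\log m$ by the Hardy--Ramanujan theorem, and for these it is at most $m^{n/2}(\log m)^{O(\log\log\log m)}$.

For a modulus such as $6^k$, the factor $\omega^\Omega$ is a fixed power of $m$. A different argument removes it.

\begin{thm}\label{thm:few}
Fix $n\ge2$ and $\omega_0$. Then $\MV(m,n)\le m^{n/2+o(1)}$ as $m\to\infty$ through the integers with $\omega(m)\le\omega_0$.
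\end{thm}

The exponent $n/2$ cannot be lowered for any sequence of moduli.

\begin{thm}\label{thm:lower}
For every fixed $n\ge2$ we have $\MV(m,n)\ge m^{n/2-o(1)}$ as $m\to\infty$.
\end{thm}

Thus, for fixed $n\ge2$,
\begin{equation}\label{eq:sharp}
\MV(m,n)=m^{n/2+o(1)}\qquad\text{if }\ \omega=O(1)\ \text{ or }\ \Omega\log\omega=o(\log m).
\end{equation}
We do not prove this for every sequence of moduli. When $m$ is the product of the first $\omega$ primes, for instance, our bounds leave the exponent between $n/2$ and $n/2+1$. A loss of the same shape $\omega^{O(\omega)}$ occurs in Gabdullin's bound for subsets of $\Z_m$ without square differences \cite{Gab16}.

The proofs in \cite{BDL14,DH13} repeatedly find a large Fourier coefficient and pass to a subfamily in which $u$ is fixed modulo some $a$ and $v$ modulo some $b$. Each round loses a factor. For Theorem~\ref{thm:main} we use the same subfamilies, but treat all pairs $(a,b)$ at once in one positivity inequality, in the spirit of Lov\'asz's theta function \cite{Lov79}. Modulo a prime power the subfamilies fit together into a triangular Toeplitz matrix with positive semidefinite Hermitian part. Different primes are combined by keeping track of phases.

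Theorem~\ref{thm:few} follows the scheme that Cohen, Pohoata and Zakharov \cite{CPZ25} developed for points and lines in the real plane. From them we take the rescaling into phase-space cells, the limiting Lipschitz function, and the pairing of an initial estimate with a high-low inequality. The new difficulty is that the position of a point modulo one prime may determine the slope of its hyperplane modulo another. We handle it by converting points into hyperplanes one prime at a time, in an order supplied by a differentiation lemma. The construction for Theorem~\ref{thm:lower} is Pohoata's trace-zero construction \cite{Poh26}. We only adapt it to every dimension and modulus.

\subsection{MV families and Locally Decodable Codes}

A locally decodable code allows each message symbol to be recovered from a few queries to a corrupted codeword. The MV code of \cite{DGY11} built from a family of size $t$ in $\Z_m^n$ has message length $K=t$ and codeword length $N=m^n$. Dvir and Hu showed that $N>K^{19/18}$ for large $K$, with no restriction on the number of queries.

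\begin{thm}\label{thm:codes}
Every MV code satisfies $N\ge K^{4/3-o(1)}$. If its modulus is restricted as in \eqref{eq:sharp}, then $N\ge K^{2-o(1)}$. Both bounds hold for any number of queries and any $n$.
\end{thm}

Theorem~\ref{thm:lower} shows that the exponent $2$ is best possible.

\subsection{Organization}
Section~\ref{sec:prel} collects elementary facts. Section~\ref{sec:lem} proves the positivity lemma, and Section~\ref{sec:thm} derives Theorems~\ref{thm:main} and~\ref{thm:codes}. Theorem~\ref{thm:few} is proved in Section~\ref{sec:few} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prel}

\subsection{Sectorial kernels}

A \emph{kernel} on a finite set $S$ is a function $S\times S\to\mathbb{C}$.

\begin{define}
Let $0\le\theta\le\pi/2$. A kernel is \emph{$\theta$-sectorial} if it is a limit of finite sums $\sum_lc_lP_l$, where each $P_l$ is positive semidefinite and $|\arg c_l|\le\theta$.
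\end{define}

\begin{claim}\label{claim:sector}
If $\theta+\theta'\le\pi/2$, the entrywise product of a $\theta$-sectorial kernel and a $\theta'$-sectorial kernel is $(\theta+\theta')$-sectorial. If $T$ is $(\pi/2)$-sectorial and $\xi,\xi'\in S$ are independent with the same distribution, then $\operatorname{Re}\E\,T(\xi,\xi')\ge0$.
\end{claim}

\begin{proof}
The first statement is Schur's product theorem. The second holds because $\E\,P(\xi,\xi')\ge0$ for positive semidefinite $P$.
\end{proof}

\subsection{Notation and facts about MV families}

We use the standard estimates $\tau_3(m)=m^{o(1)}$, $m/\varphi(m)=m^{o(1)}$ and $\omega(m)=o(\log m)$. A vector in $\Z_m^n$ is \emph{primitive} if it is nonzero modulo every prime dividing $m$. An MV family is primitive if all its vectors are.

\begin{claim}\label{claim:prim}
An MV family in $\Z_m^n$ splits into classes indexed by the pairs $(a,b)$ with $ab\mid m$, such that class $(a,b)$ has the size of a primitive MV family in $\Z_{m/ab}^n$.
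\end{claim}

\begin{proof}
Lift the vectors to $\Z^n$. Put $i$ in class $(a,b)$, where $a$ is the gcd of $m$ and the entries of $u_i$, and $b$ is the gcd of $m/a$ and the entries of $v_i$. Within a class, the vectors $u_i/a$ and $v_i/b$ form a primitive MV family modulo $m/ab$.
\end{proof}

\begin{claim}\label{claim:prod}
If $m_1$ and $m_2$ are coprime, then $\MV(m_1m_2,n)\ge\MV(m_1,n)\MV(m_2,n)$.
\end{claim}

\begin{proof}
Combine every pair of one family with every pair of the other by the Chinese remainder theorem.
\end{proof}

\section{Proof of the Main Lemma}\label{sec:lem}

Suppose that a real number $L_p\ge1$ is given for each prime $p\mid m$, and that
\begin{equation}\label{eq:angles}
\sum_{p\mid m}\arcsin(1/L_p)\le\pi/2 .
\end{equation}
For a divisor $a=\prod p^{\alpha_p}$ of $m$, let $L(a)=\prod L_p^{\alpha_p}$.

\begin{lem}\label{lem:main}
For $n\ge2$, every primitive MV family in $\Z_m^n$ has size
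\[
t\le\tau_3(m)\,(m/\varphi(m))^2\,L(m)\,m^{n/2}.
\]
\end{lem}

\begin{proof}
By continuity we may assume that every $L_p>1$. Let $S$ be the set of pairs $\xi=(u,v)\in\Z_m^n\times\Z_m^n$ with $\ip uv=0$. For an additive character $\chi$ of $\Z_m$, define kernels on $S$ by
\[
T^\chi_{a,b}(\xi,\xi')=\one[u\equiv u'\bmod a]\;\one[v\equiv v'\bmod b]\;\chi(\ip{u'}{v}),
\qquad
T^\chi=\sum_{ab\mid m}(ab)^{n/2}L(ab)\,T^\chi_{a,b}.
\]

\subsubsection*{Step 1: One prime power.}
Let $m=p^k$ and $L=L_p$, and let $\chi$ have order $p^j$. We show that $T^\chi$ is $\arcsin(1/L)$-sectorial. Write $a=p^\alpha$ and $b=p^\beta$.

First suppose $\alpha+\beta>j$. Consider one class of the pair $(u\bmod a,\,v\bmod b)$, and fix a member $(u_0,v_0)\in S$ of it. For $\xi,\xi'$ in this class, both $\ip{u'-u_0}{v-v_0}$ and $\ip{u'-u_0}{v'-v_0}$ vanish modulo $ab$. Subtracting and using $\ip{u'}{v'}=0$ gives
\[
\ip{u'}{v}\equiv\ip{u_0}{v}-\ip{u_0}{v'}\pmod{ab}.
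\]
So on this class $T^\chi_{a,b}$ equals $\chi(\ip{u_0}{v})\overline{\chi(\ip{u_0}{v'})}$. Hence $T^\chi_{a,b}$ is positive semidefinite.

For the remaining terms, define for $0\le\alpha\le j$ a function of $y\in\Z_{p^j}^n$ by
\[
\psi^\xi_\alpha(y)=p^{-(j-\alpha)n/2}\,\one[y\equiv u\bmod p^\alpha]\,\chi(\ip yv).
\]
Let $\alpha\le\alpha'\le j$. The sum of $\chi(\ip{y}{v-v'})$ over $y\equiv u'\pmod{p^{\alpha'}}$ equals $p^{(j-\alpha')n}\chi(\ip{u'}v)$ if $v\equiv v'\pmod{p^{j-\alpha'}}$, and is zero otherwise. In the standard Hermitian inner product we therefore have
\[
\ip{\psi^\xi_\alpha}{\psi^{\xi'}_{\alpha'}}=p^{-(\alpha'-\alpha)n/2}\;T^\chi_{p^\alpha,\,p^{j-\alpha'}}(\xi,\xi').
\]
Put $\Psi^\xi_z=\sum_\alpha z^\alpha\psi^\xi_\alpha$. Substituting $\beta=j-\alpha'$, the terms of $T^\chi$ with $\alpha+\beta\le j$ add up to $(Lp^{n/2})^j$ times
\[
\sum_{\alpha\le\alpha'}L^{-(\alpha'-\alpha)}\ip{\psi^\xi_\alpha}{\psi^{\xi'}_{\alpha'}}
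=\E_{|z|=1}\;\frac{1}{1-z/L}\,\ip{\Psi^\xi_z}{\Psi^{\xi'}_z}.
\]
For each $z$ the inner product on the right is a positive semidefinite kernel, and $|\arg(1-z/L)|\le\arcsin(1/L)$. This completes Step 1.

\subsubsection*{Step 2: Combining the primes.}
For general $m$, the Chinese remainder theorem writes $T^\chi$ as the entrywise product of the corresponding kernels modulo the prime powers in $m$. By \eqref{eq:angles} and Claim~\ref{claim:sector}, every $T^\chi$ is $(\pi/2)$-sectorial.

\subsubsection*{Step 3: Counting.}
Let $\xi=(\lambda u_i,\mu v_i)$, where $i\in[t]$ and the units $\lambda,\mu\in\Z_m^\times$ are uniform and independent. Let $\xi'$ be an independent copy, with index $i'$. Then $\operatorname{Re}\E\,T^\chi(\xi,\xi')\ge0$ for every $\chi$. For the trivial character, $T^\chi\ge1$ entrywise. Also $\sum_\chi\chi(\ip{u'}v)=m\cdot\one[i=i']$, by the definition of an MV family.

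Given $i=i'$, primitivity shows that the congruences modulo $a$ and $b$ both hold with probability $1/(\varphi(a)\varphi(b))$. Summing over $\chi$ gives
\[
1\le\frac mt\sum_{ab\mid m}\frac{(ab)^{n/2}L(ab)}{\varphi(a)\varphi(b)} .
\]
Since $n\ge2$, each of the $\tau_3(m)$ summands is at most $m^{n/2-1}(m/\varphi(m))^2L(m)$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:codes}}\label{sec:thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:main} to each class in Claim~\ref{claim:prim}. The quantities $\tau_3(m)$, $m/\varphi(m)$ and $L(m)$ do not increase on passing to a divisor, and $\sum_{ab\mid m}(ab)^{-n/2}\le(m/\varphi(m))^2$. Hence, whenever \eqref{eq:angles} holds,
\[
\MV(m,n)\le\tau_3(m)\,(m/\varphi(m))^4\,L(m)\,m^{n/2}.
\]
The choice $L_p=\omega$ satisfies \eqref{eq:angles}, because $\arcsin x\le\pi x/2$. This gives the second bound.

For the first, take $L_p=p^{1.24}$. Since $\arcsin x\le-\log(1-x)$, the sum in \eqref{eq:angles} is at most $\log\zeta(1.24)$. By convexity,
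\[
\zeta(1.24)\le1+\int_{3/2}^\infty x^{-1.24}\,dx<4.79<e^{\pi/2}.
\]
So \eqref{eq:angles} holds with $L(m)=m^{1.24}$. Finally, $\tau_3(m)(m/\varphi(m))^4=O(m^{0.01})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
For $n\ge5$, Theorem~\ref{thm:main} gives $K\le Cm^{n/2+5/4}\le CN^{3/4}$. For $n\le4$ we use the bound $K\le m^{n-1+o(1)}$ of \cite{DGY11}. It holds because the $u_i$ generate distinct cyclic subgroups, of which there are at most $\sum_{a\mid m}a^n/\varphi(a)$. This gives $K\le N^{3/4+o(1)}$.

Now restrict $m$ as in \eqref{eq:sharp}, and fix $n_0\ge2$. If $n\ge n_0$, then $K\le CN^{1/2+5/(4n_0)}$. If $n<n_0$, then $m\to\infty$ with $N$, and $K\le N^{1/2+o(1)}$ by Theorems~\ref{thm:main} and~\ref{thm:few} (or by the subgroup count when $n=1$). Let $n_0\to\infty$.
\end{proof}

\section{The case of few distinct prime factors}\label{sec:few}

We bound the number of incidences modulo a small divisor of $m$ from below by entropy. Fourier analysis then carries the count up to $m$. Most of the work goes into finding a subfamily on which both steps succeed. Throughout, $d=n-2$.

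\subsection{Affine families and their cells}

For $\xi=(x,s,y)$ and $\xi'=(x',s',y')$ in $\Z_m^d\times\Z_m^d\times\Z_m$, put
\[
[\xi,\xi']=y'-y-\ip{s}{x'-x}.
\]
An \emph{affine family} modulo $m$ is a set $X$ of such triples with $[\xi,\xi']\ne0$ whenever $\xi\ne\xi'$.

\begin{claim}\label{claim:chart}
A primitive MV family of size $t$ in $\Z_m^n$ yields an affine family modulo $m$ of size at least $t/n^{2\omega}$.
\end{claim}

\begin{proof}
For each $p\mid m$, the vectors $u_i$ and $v_i$ are nonzero and orthogonal modulo $p$. So they have nonzero entries modulo $p$ in two different positions. Keep a fraction $n^{-2\omega}$ of the indices on which these positions agree for every $p$. Permute the coordinates separately modulo each prime power, and scale each vector by a unit, to reach the form $u=(1,x,y)$ and $v=(\ip sx-y,-s,1)$. Then $\ip{u'}{v}=[\xi,\xi']$.
\end{proof}

A \emph{type} is a triple $(a,b,c)$ of divisors of $m$ with $c\mid ab$. Two members of $X$ lie in the same \emph{cell} of this type if
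\[
x\equiv x'\bmod a,\qquad s\equiv s'\bmod b,\qquad [\xi,\xi']\equiv0\bmod c.
\]
This is an equivalence relation, because of the identity
\begin{equation}\label{eq:cocycle}
[\xi_0,\xi']=[\xi_0,\xi]+[\xi,\xi']+\ip{s-s_0}{x'-x}.
\end{equation}
Let $h(a,b,c)$ be the entropy of the cell containing a uniformly random member of $X$.

\begin{claim}\label{claim:cells}
\begin{enumerate}
\item Multiplying $a$ or $b$ by $q$ splits each cell into at most $q^d$ cells. Multiplying $c$ by $q$ splits it into at most $q$.
\item If the coordinatewise gcd and lcm of types $\tau,\tau'$ are types, then $h(\tau)+h(\tau')\ge h(\gcd)+h(\operatorname{lcm})$.
\item Let $ab\mid m$. A cell $Y$ of type $(a,b,ab)$ can be identified with an affine family modulo $m/ab$. The cells of type $(a',b',c')$ in this family are the cells of type $(aa',bb',abc')$ inside $Y$.
\end{enumerate}
\end{claim}

\begin{proof}
Part 1 follows from the definition and \eqref{eq:cocycle}. Part 2 is submodularity of entropy: the two cells together determine the lcm cell, and each determines the gcd cell. For part 3, fix $\xi_0\in Y$ and send $\xi$ to
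\[
\tilde\xi=\big((x-x_0)/a,\ (s-s_0)/b,\ [\xi_0,\xi]/ab\big)\bmod m/ab.
\]
By \eqref{eq:cocycle}, $[\xi,\xi']\equiv ab\,[\tilde\xi,\tilde\xi']\pmod m$.
\end{proof}

We call the passage in part 3 \emph{zooming} into $Y$.

\subsection{Two incidence estimates}

Let $\xi,\xi'$ be independent and uniform in $X$. For $w\mid m$, put
\[
Z(w)=w\cdot\Pr\big[[\xi,\xi']\equiv0\bmod w\big]=\sum_{j\mid w}E_j,
\]
where $E_j$ is the sum of $\E\,\chi([\xi,\xi'])$ over the characters $\chi$ of order exactly $j$. In particular $Z(m)=m/|X|$. Let $\pi(\tau)$ be the largest density of a cell of type $\tau$.

\begin{lem}\label{lem:inc}
\begin{enumerate}
\item $|E_j|\le j^{n/2}\sqrt{\pi(j,1,j)\,\pi(1,j,j)}$.
\item If $j^2\mid m$, then $\log Z(j)\ge h(j,j,j^2)-h(j,1,j)-h(1,j,j)$.
\item Let $w=w_1\cdots w_r$ divide $m$, with the $w_i$ pairwise coprime. Write $w_{<i}$ and $w_{\ge i}$ for the partial products. Then $\log Z(w)\ge-\sum_i\kappa_i$, where
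\[
\kappa_i=h(1,w_{<i}w_i,w_{<i})-h(1,w_{<i},w_{<i})-h(w_{\ge i},w_{<i}w_i,w)+h(w_{\ge i},w_{<i},w).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Attach to $\xi$ the point $P=(x,y)$ and the hyperplane $Q=(s,y_0)$, where $y_0=y-\ip sx$. Then $[\xi,\xi']=y'-y_0-\ip s{x'}$, which vanishes when the point of $\xi'$ lies on the hyperplane of $\xi$. The cells of types $(j,1,j)$ and $(1,j,j)$ are the classes of $P$ and of $Q$ modulo $j$.

For part 1, work modulo $j$. Put $f_\chi(x')=\sum_{y'}\Pr[P=(x',y')]\chi(y')$ and $g_\chi(s)=\sum_{y_0}\Pr[Q=(s,y_0)]\chi(-y_0)$. If $\chi$ has order $j$, the matrix $\chi(-\ip s{x'})$ has norm $j^{d/2}$. So $|\E\,\chi([\xi,\xi'])|\le j^{d/2}\|f_\chi\|_2\|g_\chi\|_2$. By Parseval, $\sum_\chi\|f_\chi\|_2^2\le j\,\pi(j,1,j)$ and $\sum_\chi\|g_\chi\|_2^2\le j\,\pi(1,j,j)$. Cauchy--Schwarz finishes the proof, since $d/2+1=n/2$.

For the other parts, reduce $P$ and $Q$ modulo $w$. Suppose that $Q'$ has the law of $Q$ and is coupled with $P$ so that $P$ always lies on $Q'$. The mutual information $I(P;Q')$ is the divergence of the joint law from the product law. It is therefore at least minus the logarithm of the probability of an incidence under the product law. That is,
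\begin{equation}\label{eq:coupling}
\log Z(w)\ge\log w-I(P;Q').
\end{equation}
Part 2 follows by taking $w=j$ and $Q'=Q$, and using $h(j,j,j^2)\le h(j,j,j)+\log j$.

For part 3, let $P_i,Q_i,s_i$ be the reductions modulo $w_i$. Sample $P$. Then, for $i=1,\ldots,r$, sample $Q_i'$ from the conditional law of $Q_i$ given $(P_{\ge i},Q_{<i})$, evaluated at $(P_{\ge i},Q'_{<i})$. By induction $(P_{\ge i},Q'_{\le i})$ has the law of $(P_{\ge i},Q_{\le i})$. Hence $Q'$ has the law of $Q$, and $P_i$ lies on $Q'_i$ for every $i$. The chain rule gives
\begin{align*}
I(P;Q')&=\sum_i\big(H(Q_i\mid Q_{<i})-H(Q_i\mid P_{\ge i},Q_{<i})\big)\\
&\le\sum_i\big(\log w_i+H(s_i\mid Q_{<i})-H(s_i\mid P_{\ge i},Q_{<i})\big)=\log w+\sum_i\kappa_i .
\end{align*}
Now apply \eqref{eq:coupling}.
\end{proof}

\subsection{A differentiation lemma}

Each $\kappa_i$ is a mixed second difference of a submodular function. The next lemma finds a place and scale at which such differences are small, provided they involve coordinates with different values. We write $\one$ for the all-ones vector and $\K_M=\K\cap[-M,M]^D$.

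\begin{lem}\label{lem:diff}
Let $\K\subseteq\R^D$ be a closed convex cone with nonempty interior that contains $\pm\one$. Given $\Lambda,M\ge2$ and $\epsilon>0$, there is $\sigma_0>0$ with the following property. Let $f:\K_3\to\R$ be $\Lambda$-Lipschitz, with $\partial_k\partial_lf\le0$ in the sense of distributions for all $k\ne l$. Then there are $\lambda\in[0,1]$ and $\sigma\in[\sigma_0,1/M]$ such that $g(e)=f(\lambda\one+\sigma e)/\sigma$ satisfies
\[
\Delta:=g(e+u)+g(e+u')-g(e)-g(e+u+u')\le\epsilon
\]
whenever $u,u'\in[0,1]^D$, the parallelogram $e+[0,1]u+[0,1]u'$ lies in $\K_{M-1}$, and throughout it each coordinate in the support of $u$ differs by at least $1/4$ from each coordinate in the support of $u'$.
\end{lem}

\begin{proof}
Implied constants depend only on $\K,\Lambda,M$. Suppose first that $f$ is smooth on $\K_2$. For every vector $e$,
\[
e^{\mathsf T}(\nabla^2f)\,e=\sum_{k<l}(-\partial_k\partial_lf)(e_k-e_l)^2+\sum_ke_k^2\,\partial_{\one}\partial_kf,
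\]
where $\partial_\one$ is the derivative in the direction $\one$. Take $e\in\K_M$ and evaluate at $\lambda\one+\sigma e$. Integrate over $\sigma\in[0,1/M]$, and over $\lambda$ against a fixed smooth probability density $\psi$ compactly supported in $(0,1)$. The left side is a second derivative in $\sigma$, so it contributes $O(1)$. The last sum contributes $O(1)$, after integration by parts in $\lambda$. Integrating also over $e$, we obtain
\[
\int_0^{1/M}\!\!\int W(\lambda,\sigma)\,\psi(\lambda)\,d\lambda\,\frac{d\sigma}\sigma=O(1),
\qquad
W=\int_{\K_M}\sum_{k<l}(-\partial_k\partial_lg)(e)\,(e_k-e_l)^2\,de\ \ge0 .
\]
So some $\lambda$ and some $\sigma\ge\sigma_0$ have $W=O\big(1/\log(1/M\sigma_0)\big)$.

The quantity $\Delta$ is the average of $\sum_{k,l}u_ku'_l(-\partial_k\partial_lg)$ over the parallelogram. Translate the parallelogram by a uniformly random element of $\K_{\epsilon'}$, where $\epsilon'\le1/16$. This changes $\Delta$ by $O(\epsilon')$, keeps the parallelogram in $\K_M$, and keeps the relevant coordinates $1/8$ apart. Therefore $\Delta\le O(\epsilon')+O(W/\epsilon'^D)$. Choose $\epsilon'$ and then $\sigma_0$ to make this at most $\epsilon/2$.

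For general $f$, replace $f(\cdot)$ by the average of $f(\cdot+y)$ against a smooth bump supported in the interior of $\K$, very close to the origin. This preserves the hypotheses on $\K_2$. If the bump is small enough in terms of $\epsilon\sigma_0$, it changes every $\Delta$ by less than $\epsilon/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:few}}

Suppose that $\MV(m,n)\ge m^{n/2+3\delta}$ for some $\delta>0$ along a sequence of $m\to\infty$ with $\omega(m)\le\omega_0$. We pass to subsequences freely.

\subsubsection*{Step 1: A regular family.}
Claims~\ref{claim:prim} and~\ref{claim:chart} give an affine family of size at least $m^{n/2+2\delta}$ modulo a divisor $m_1$ of $m$. Among its cells $Y$ of types $(a,b,ab)$ with $ab\mid m_1$, choose one that maximizes $|Y|(ab)^{n/2+\delta}$, and zoom into it. Since $|Y|\ge m^\delta$, the new modulus tends to infinity. Rename it $m$, and call the new family $X$. By maximality, $\pi(a,b,ab)\le(ab)^{-n/2-\delta}$ whenever $ab\mid m$.

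Write $m=\prod p_i^{k_i}$. We may assume that the number of primes is constant, that each $\log_mp_i$ converges, and that $\log_mp_i^{k_i}\to\ell_i$. Let $a_0=m^{o(1)}$ be the product of the $p_i^{k_i}$ with $\ell_i=0$. Zooming into the largest cell of type $(a_0,1,a_0)$ removes these primes and changes the density bound by a factor $m^{o(1)}$. So assume that all $\ell_i>0$.

Next we pass to a subset of density $m^{-o(1)}$ in which all nonempty cells of any one type have the same size up to a factor $m^{o(1)}$. Let $J\to\infty$ very slowly. Call a type \emph{rounded} if all its exponents at $p_i$ are multiples of $\lceil k_i/J\rceil$. There are at most $(J+1)^{3\omega_0}$ rounded types. Every type $\tau$ refines a rounded type $\bar\tau$ whose cells split into at most $m^{2n/J}$ cells of type $\tau$: round the exponents down, and lower $c$ further if needed to keep $c\mid ab$.

By dyadic pigeonholing there are numbers $N_{\bar\tau}$ and a subset $X_1$ of density $m^{-o(1)}$ such that every cell of $X$ of rounded type $\bar\tau$ that meets $X_1$ has size in $(N_{\bar\tau}/2,N_{\bar\tau}]$. Then at most $2m^{2n/J}|X|/N_{\bar\tau}$ cells of type $\tau$ meet $X_1$, and each has size at most $N_{\bar\tau}$. Repeatedly delete from $X_1$ any cell, of any type $\tau$, with fewer than $N_{\bar\tau}/J'$ remaining members. There are only $m^{o(1)}$ types, so for a suitable $J'=m^{o(1)}$ at least half of $X_1$ survives. Rename the surviving set $X$.

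Every nonempty cell of type $\tau$ now has density $e^{-h(\tau)}m^{o(1)}$. Moreover,
\begin{equation}\label{eq:frost}
h(a,b,ab)\ge(n/2+\delta)\log(ab)-o(\log m)\qquad\text{whenever }ab\mid m.
\end{equation}
Taking $ab=m$ gives $|X|\ge m^{n/2+\delta-o(1)}$.

Let $p_1,\ldots,p_r$ be the primes with $\log_mp_i\to0$, and call them \emph{small}. Fix $\rho\in(0,1)$ such that $5\rho\le\ell_i$ for all $i$ and all other primes exceed $m^{\rho}$. If $r=0$, then \eqref{eq:frost} and Lemma~\ref{lem:inc} give $Z(m)=1+o(1)$, whereas $Z(m)=m/|X|=o(1)$. So assume $r\ge1$.

For $\alpha\in\prod_{i\le r}[0,\ell_i]$, write $m^\alpha$ for a divisor $\prod_{i\le r}p_i^{e_i}$ of $m$ with $\log_mp_i^{e_i}\to\alpha_i$. Let $|\alpha|$ be the $\ell_1$ norm; inequalities between vectors are coordinatewise. By Claim~\ref{claim:cells} and the Arzel\`a--Ascoli theorem, we may assume that
\[
h(m^\alpha,m^\beta,m^\gamma)/\log m\ \longrightarrow\ F(\alpha,\beta,\gamma)\qquad(\gamma\le\alpha+\beta)
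\]
uniformly, where the divisors are rounded so as to form a type. The limit $F$ is Lipschitz, and its mixed second derivatives are nonpositive distributions on the interior of its domain. Put
\[
G(\alpha,\beta)=F(\alpha,\beta,\alpha+\beta)-\tfrac n2|\alpha+\beta|.
\]
Then $G(0,0)=0$, and $G(\alpha,\beta)\ge\delta|\alpha+\beta|$ by \eqref{eq:frost}. Let $\Lambda\ge2$ be a Lipschitz constant for both $G$ and $F(\alpha,\beta,\alpha+\beta)$.

\subsubsection*{Step 2: Good points have small Fourier coefficients.}
Call $z=(\alpha,\beta)$ \emph{good} if $|z|\le\rho$, $\Lambda|z|\le\delta\rho/2$, and
\begin{equation}\label{eq:good}
G(\alpha+\gamma,\beta+\gamma)\ge G(\alpha,\beta)+\tfrac\delta2|\gamma|\qquad\text{for all }\gamma\ge0\text{ with }|\gamma|\le\rho.
\end{equation}
For a good $z$, zoom into a nonempty cell $Y$ of type $(a,b,ab)$, where $a=m^\alpha$ and $b=m^\beta$. Its modulus is $m'=m/ab$. By regularity, its entropy function is
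\[
\tilde h(a',b',c')=h(aa',bb',abc')-h(a,b,ab)+o(\log m).
\]
From now on $Z$, $E_j$ and $\kappa_i$ refer to $Y$. We claim that
\begin{equation}\label{eq:decay}
|E_j|\le m^{-(\delta/4)\min(\log_mj,\ \rho)+o(1)}\qquad\text{for all }j\mid m'.
\end{equation}

Put
\[
e(j)=\frac{\tilde h(j,1,j)+\tilde h(1,j,j)-n\log j}{2\log m},\qquad e_*=\min_{j\mid m'}e(j)\le e(1)=0 .
\]
Lemma~\ref{lem:inc}(1) gives $|E_j|\le m^{-e(j)+o(1)}$. Hence $Z(j)\le m^{-e_*+o(1)}$ for every $j$.

If $j\ge m^\rho$, then \eqref{eq:frost} gives $e(j)\ge\delta\rho-\Lambda|z|-o(1)\ge\delta\rho/2-o(1)$. If $j<m^\rho$, then $j$ is a product of small primes and $j^2\mid m'$. In this case Lemma~\ref{lem:inc}(2) and \eqref{eq:good} give $\log_mZ(j)\ge\frac\delta2\log_mj-2e(j)-o(1)$. Comparing the two bounds on $Z(j)$,
\[
e(j)\ge\tfrac\delta4\log_mj+\tfrac12e_*-o(1)\qquad(j<m^\rho).
\]
The minimum $e_*$ is attained in this range. Applying the inequality at the minimizer shows that $e_*\ge-o(1)$, and \eqref{eq:decay} follows.

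\subsubsection*{Step 3: A path on the diagonal.}
On $\mathcal Q=[0,2\rho]^r$, let $\Phi(\beta)=G(\beta,\beta)-\delta|\beta|$. Then $\Phi(\beta)\ge\delta|\beta|$. For small $\epsilon_1>0$, put $\beta^0=0$, and let $\beta^{l+1}$ minimize $\Phi$ over the $\beta\in\mathcal Q$ with $\beta\ge\beta^l+\epsilon_1\one$. We have $\Phi(\beta^{l+1})\le\Phi(\beta^l)+O(\epsilon_1)$, and so $|\beta^l|=O(l\epsilon_1)$. The construction therefore continues while $l\epsilon_1$ is below a fixed positive constant. Each $\beta^l$ minimizes $\Phi$ among the points of $\mathcal Q$ above it.

Let $\epsilon_1\to0$ and apply Helly's selection theorem. We get a path $\beta(\lambda)$, defined for small $\lambda\ge0$, such that $|\beta(\lambda)|=O(\lambda)$ and $\beta(\lambda')-\beta(\lambda)\ge(\lambda'-\lambda)\one$ for $\lambda'>\lambda$. Every point $\beta$ of the path satisfies
\begin{equation}\label{eq:path}
G(\beta+\gamma,\beta+\gamma)\ge G(\beta,\beta)+\delta|\gamma|\qquad(\gamma\ge0,\ \beta+\gamma\in\mathcal Q).
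\end{equation}
Being monotone, the path is differentiable almost everywhere. Fix a point of differentiability $\lambda_1>0$, small enough that $\beta^*=\beta(\lambda_1)$ has $2|\beta^*|<\min(\rho,\delta\rho/2\Lambda)$. Let $\nu\ge\one$ be the derivative there.

\subsubsection*{Step 4: A good point with small $\kappa_i$.}
For small $\eta>0$ and $A,B,C\in\R^r$, put
\[
f(A,B,C)=\eta^{-1}F(\beta^*+\eta\nu A,\ \beta^*+\eta\nu B,\ 2\beta^*+2\eta\nu C),
\]
with products of vectors taken coordinatewise. This function is defined on $\K_3$, where $\K=\{2C\le A+B\}$, and it has a Lipschitz constant independent of $\eta$. Apply Lemma~\ref{lem:diff} with $M=4+4\Lambda|\nu|/\delta$ and $\epsilon=\delta/(80r)$, obtaining $\lambda$, $\sigma$ and $g$. Since $\sigma_0$ does not depend on $\eta$, we can take $\eta$ so small that the path point $\beta_0=\beta(\lambda_1+\eta\lambda)$ is within $\eta\sigma$ of $\beta^*+\eta\lambda\nu$.

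We now move off the diagonal. Let $\gamma\ge0$, with $\beta_0+\gamma\in\mathcal Q$, minimize
\[
G(\beta_0+\gamma+\eta\sigma\nu,\ \beta_0+\gamma)-\tfrac\delta2|\gamma|.
\]
Comparing with $\gamma=0$ and using \eqref{eq:path} gives $|\gamma|\le4\Lambda\eta\sigma|\nu|/\delta$. By minimality, the point $z=(\beta_0+\gamma+\eta\sigma\nu,\ \beta_0+\gamma)$ is good when $\eta$ is small. In the coordinates of $g$, its type is
\[
e=\big(B+\one,\ B,\ B+\tfrac12\one\big)\qquad\text{for some }B\in[-(M-3),M-3]^r.
\]
Renumber the small primes so that $B_1\le\cdots\le B_r$.

Zoom in at $z$ and apply Lemma~\ref{lem:inc}(3), with $w_i$ a power of $p_i$ such that $\log_mw_i\to\eta\sigma\nu_i/10$. Then $\kappa_i/(\eta\sigma\log m)$ converges to the second difference
\[
g(e'+u)+g(e'+u')-g(e')-g(e'+u+u'),
\]
where:
\begin{itemize}
\item $e'$ is obtained from $e$ by adding $1/10$ to $B_l$ and $1/20$ to $C_l$ for each $l<i$;
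\item $u$ adds $1/10$ to $B_i$;
\item $u'$ adds $1/10$ to $A_l$ and $1/20$ to $C_l$ for each $l\ge i$.
\end{itemize}
This parallelogram lies in $\K_{M-1}$. On it, the coordinate moved by $u$ is at most $B_i+1/10$. By the choice of ordering, the coordinates moved by $u'$ are at least $B_i+1/2$. So Lemma~\ref{lem:diff} bounds each second difference by $\epsilon$, and
\[
Z(w)\ge m^{-\delta\eta\sigma/80-o(1)}.
\]

A divisor $j$ of $m'$ that does not divide $w$ either exceeds some $w_i$ or contains a prime that is not small. In both cases $\log_mj\ge\eta\sigma/10-o(1)$. By \eqref{eq:decay}, these $m^{o(1)}$ divisors contribute at most $m^{-\delta\eta\sigma/40+o(1)}$ to $Z(m')$ in absolute value. Hence
\[
Z(m')\ge m^{-\delta\eta\sigma/80-o(1)}.
\]
On the other hand, $|Y|\ge|X|\,m^{-\Lambda|z|-o(1)}\ge m^{n/2+\delta/2-o(1)}$. Since $n\ge2$, this gives $Z(m')=m'/|Y|\le m^{-\delta/2+o(1)}$, a contradiction. \qed

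\section{A matching construction}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $r\ge1$ and put $D=2^r$. We show that $\MV(q,n)\ge c\,q^{n/2-1/D}$ for every prime power $q$, where $c=c(n,r)>0$. Claim~\ref{claim:prod} then gives $\MV(m,n)\ge c^{\omega}m^{n/2-1/D}=m^{n/2-1/D-o(1)}$, and $r$ is arbitrary.

The group $\Z_q^\times$ has at most four square classes. Among the first $2r+5$ primes we can therefore find $r$ disjoint pairs, all coprime to $q$, whose products $d_1,\ldots,d_r$ are squares modulo $q$. The ring $\mathcal O=\Z[\sqrt{d_1},\ldots,\sqrt{d_r}]$ has the $\Z$-basis $\sqrt{d_S}$, where $d_S=\prod_{i\in S}d_i$ for $S\subseteq[r]$. Choosing square roots modulo $q$ defines a surjective homomorphism $\mathcal O\to\Z_q$. If $z\ne0$ is in its kernel, then $q$ divides $[\mathcal O:z\mathcal O]$, which is the absolute value of the norm of $z$. So some conjugate of $z$ has absolute value at least $q^{1/D}$.

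Let $\mathcal B(T)$ be the set of elements of $\mathcal O$ with all coefficients in $[0,T]$. Let $\mathcal B_0(T)$ consist of those with constant coefficient zero. Put $T=c_1q^{1/2D}$, with $c_1=c_1(n,r)>0$ small. For $x\in\mathcal B(T)^{n-2}$ and $y\in\mathcal B_0(T^2)$, set
\[
u_{x,y}=(1,\ x,\ \ip xx+y),\qquad v_{x,y}=(\ip xx-y,\ -2x,\ 1).
\]
Then
\[
\ip{u_{x',y'}}{v_{x,y}}=\sum_l(x_l-x'_l)^2+y'-y .
\]
For small $c_1$, all conjugates of this element are less than $q^{1/D}$ in absolute value. So its image in $\Z_q$ vanishes only if it vanishes in $\mathcal O$.

The square of $\sum_Sz_S\sqrt{d_S}$ has constant coefficient $\sum_Sd_Sz_S^2$, while $y'-y$ has constant coefficient zero. Vanishing therefore forces $x=x'$, and then $y=y'$. The images of these vectors form an MV family in $\Z_q^n$ of size at least $T^{D(n-2)+2(D-1)}=c\,q^{n/2-1/D}$.
\end{proof}

\end{document}
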